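# A short elementary proof of the normability theorem for Lorentz–Karamata spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peša determined which Lorentz–Karamata spaces are Banach function spaces. His proof rests on seven characterisation theorems for weighted Hardy inequalities and classical Lorentz spaces. We prove the full theorem directly from the definitions, using a geometric series and explicit test functions. A separate final section computes the associate spaces and supplies a term missing from two of the known formulas.

## 1. The theorem

As in [P, §3], let $(R,\mu)$ be a non-atomic σ-finite measure space with $\mu(R)=\infty$. Write $f^*$ for the non-increasing rearrangement of $f$, and $f^{**}(t)=\frac1t\int_0^tf^*$. The symbols $\lesssim$ and $\approx$ denote inequality and equivalence up to constant factors.

A measurable function $b:(0,\infty)\to(0,\infty)$ is *slowly varying* if, for each $\varepsilon>0$, the function $t^{\varepsilon}b(t)$ is equivalent to a non-decreasing function and $t^{-\varepsilon}b(t)$ to a non-increasing one. Fix such a $b$ and $0<p,q\le\infty$. Put
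$$[h]_q=\|h\|_{L^q((0,\infty),\,dt/t)},\qquad w(t)=t^{1/p}b(t),\qquad \rho(h)=[wh]_q .$$
The Lorentz–Karamata spaces $L^{p,q,b}$ and $L^{(p,q,b)}$ are defined, respectively, by the finiteness of
$$\|f\|_{p,q,b}=\rho(f^*),\qquad \|f\|_{(p,q,b)}=\rho(f^{**}).$$

A *Banach function norm* is a $[0,\infty]$-valued norm $N$ on measurable functions with the following properties. It is monotone in $|f|$, and $0\le f_n\uparrow f$ implies $N(f_n)\uparrow N(f)$ (the Fatou property). Whenever $\mu(E)<\infty$, it satisfies $N(\chi_E)<\infty$ and $\int_E|f|\,d\mu\le C_EN(f)$.

**Theorem 1** (Peša [P, Theorems 3.33 and 3.34, Corollary 3.22]).

**(a)** The functional $\|\cdot\|_{p,q,b}$ is equivalent to a Banach function norm if and only if $q\ge1$ and one of the following holds:

- $1<p<\infty$;
- $p=\infty$ and $[b\chi_{(0,1)}]_q<\infty$;
- $p=q=1$ and $b$ is equivalent to a non-increasing function.

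**(b)** The functional $\|\cdot\|_{(p,q,b)}$ is equivalent to a Banach function norm if and only if $q\ge1$ and one of the following holds:

- $1<p<\infty$;
- $p=\infty$ and $[b\chi_{(0,1)}]_q<\infty$;
- $p=1$ and $[b\chi_{(1,\infty)}]_q<\infty$.

In these cases it is itself a Banach function norm.

**(c)** We have $L^{p,q,b}=L^{(p,q,b)}$ if and only if $p>1$, and then the two functionals are equivalent.

The proof also shows that when the conditions in (a) or (b) fail, the space is either $\{0\}$ or has no equivalent norm of any kind.

### Previous proofs

These spaces were introduced by Edmunds, Kerman and Pick [EKP]. Special classes were studied by Hunt [H], Opic and Pick [OP], and Neves [N]. The only earlier proof of the whole theorem that I know is Peša's. It invokes:

1. the weighted Hardy inequality [M];
2. its counterpart for monotone functions and $q<1$, due to Carro–Soria, Lai and Stepanov (see [St]);
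3. the normability criterion of Carro, Raposo and Soria [CRS], for $q<1$;
4. that of Carro, García del Amo and Soria [CGS], for $q=1$;
5. that of Sawyer [Sa], for $1<q<\infty$;
6. the weak-type criterion in the form given by Gogatishvili and Soudský [GS], for $q=\infty$;
7. the normability criterion for Γ-spaces with $q<1$ (Kamińska–Maligranda [KM], Soudský [So]).

It also uses the Karamata-type fact that neither $\int_0^tb(s)\,ds/s$ nor $\int_t^\infty b(s)\,ds/s$ can be equivalent to $b$.

Some of these ingredients have already been simplified. The paper [GS] treats normability through the second associate space, and [So] gives a more direct proof of item 7. Items 1 and 2 can be replaced by Boyd-index theory [B, MS], as in the recent paper [D]. These approaches cover more general spaces, but each supplies only part of Theorem 1.

### What is new

The proof in Section 2 uses none of the results just listed and no lemma from [P]. It needs no duality, weight classes, Boyd indices or regularisation of $b$.

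The main simplification is at $p=1$. We test the triangle inequality on a pure power, cut off where $t^\varepsilon b(t)$ is nearly maximal. This makes $b$ cancel, so a one-line estimate replaces items 5 and 6 and the Karamata-type fact. A second short argument replaces items 3 and 7 together.

The underlying devices are classical. The dilation proof of Hardy's inequality is that of [B, MS], and powers close to $1/t$ are the usual test functions for its sharpness. Summing cyclic shifts is the textbook way to show that weak $L^1$ is not normable. Step 3 is a gliding-hump argument, of the kind used to find copies of $\ell^q$ in Lorentz spaces [KM].

## 2. Proof of Theorem 1

### Preliminaries

We use only the basic properties of rearrangements [BS, Chapter 2]. The map $|f|\mapsto f^*$ is homogeneous and monotone, and it preserves increasing limits. Also
$$\int_E|f|\,d\mu\le\int_0^{\mu(E)}f^*,\qquad (f+g)^{**}\le f^{**}+g^{**}.$$

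Test functions may be constructed on $(0,\infty)$. Indeed, non-atomicity gives nested sets $E_t\subset R$ with $\mu(E_t)=t$ for rational $t>0$. Put $\sigma(x)=\inf\{t:x\in E_t\}$. Then $\mu\{\sigma<t\}=t$ for all $t>0$. So the linear map $h\mapsto h\circ\sigma$, with $h(0)=h(\infty)=0$, preserves rearrangements.

The definition of slow variation says that, for each $\varepsilon>0$,
$$C_\varepsilon^{-1}\lambda^{1/p-\varepsilon}\le \frac{w(\lambda t)}{w(t)}\le C_\varepsilon\lambda^{1/p+\varepsilon}\qquad(\lambda\ge1,\ t>0).\tag{1}$$
In particular, $w$ is bounded on compact subsets of $(0,\infty)$. Put $\varphi(t)=\rho(\chi_{(0,t)})$. If $p<\infty$, then (1) with $\varepsilon=1/(2p)$ gives
$$(s/t)^{3/(2p)}\lesssim w(s)/w(t)\lesssim(s/t)^{1/(2p)}\qquad(s<t).$$
Applying $[\,\cdot\,]_q$ in the variable $s\in(0,t)$ yields
$$\varphi\approx w\qquad(p<\infty).\tag{2}$$

Every non-zero $|f|$ dominates a positive multiple of some $\chi_E$ with $0<m=\mu(E)<\infty$. We have $\chi_E^*=\chi_{(0,m)}$ and $\chi_E^{**}=\min(1,m/t)$. Hence each of our spaces either is $\{0\}$ or contains all such $\chi_E$, and (1) decides which:

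- $L^{p,q,b}\ne\{0\}$ exactly when $\varphi(1)<\infty$. This means $p<\infty$, or $p=\infty$ and $[b\chi_{(0,1)}]_q<\infty$.
- $L^{(p,q,b)}\ne\{0\}$ exactly when, in addition, $\rho(t^{-1}\chi_{(1,\infty)})<\infty$. This extra condition means $p>1$, or $p=1$ and $[b\chi_{(1,\infty)}]_q<\infty$.

Thus the three alternatives in (b) say precisely that $L^{(p,q,b)}\neq\{0\}$.

### Step 1. Proof of (c)

Let $r=\min(1,q)$, so that $\rho^r$ is countably subadditive. Since $f^*$ is non-increasing,
$$f^*(t)\le f^{**}(t)=\int_0^1f^*(\lambda t)\,d\lambda\le\sum_{k\ge1}2^{-k}f^*(2^{-k}t).$$
If $p>1$, choose $\alpha\in(1/p,1)$. By (1) and the dilation invariance of $dt/t$, we have $\rho(f^*(2^{-k}\cdot))\lesssim2^{k\alpha}\rho(f^*)$. Therefore
$$\rho(f^*)^r\le\rho(f^{**})^r\lesssim\sum_{k\ge1}2^{-k(1-\alpha)r}\rho(f^*)^r\lesssim\rho(f^*)^r .$$

If $p\le1$, let $h_k$ be the multiple of $t^{4^{-k}-1}\chi_{(0,1)}$ with $\rho(h_k)=1$. It exists by (1), and it satisfies $h_k^{**}\ge4^kh_k$. The non-increasing function $h=\sum_{k\ge1}2^{-k}h_k$ has $\rho(h)<\infty$, while $\rho(h^{**})\ge2^k$ for every $k$. So the two spaces differ.

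### Step 2. Sufficiency in (a) and (b)

Assume the conditions in (b). Since $q\ge1$ and $f\mapsto f^{**}$ is subadditive, $\rho(f^{**})$ is a norm. It is monotone, has the Fatou property, and is finite on $\chi_E$ when $0<m=\mu(E)<\infty$. Finally,
$$\int_E|f|\,d\mu\le mf^{**}(m)\le\frac m{\varphi(m)}\,\rho(f^{**}).$$
So it is a Banach function norm. By (c), this also proves sufficiency in (a) when $p>1$.

Now let $p=q=1$ and $b\approx c$, where $c$ is positive and non-increasing. Then $\|f\|_{1,1,b}$ is equivalent to Lorentz's functional [L]
$$N(f)=\int_0^\infty f^*c\,dt=\int_0^\infty\Big(\int_{\{c>y\}}f^*\,dt\Big)dy .$$
Each set $\{c>y\}$ is an initial interval of $(0,\infty)$, so the inner integral is subadditive in $f$. Thus $N$ is a monotone norm with the Fatou property. For $E$ and $m$ as above, $N(\chi_E)\approx\varphi(m)<\infty$ and $c(m)\int_E|f|\,d\mu\le N(f)$.

### Step 3. Normability forces $q\ge1$

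Let $X\ne\{0\}$ be either space, and suppose that it has an equivalent norm. Then there is a constant $K$, independent of $n$, such that
$$\|f_1+\dots+f_n\|_X\le K\big(\|f_1\|_X+\dots+\|f_n\|_X\big).\tag{3}$$
Let $f^\sharp$ denote $f^*$ or $f^{**}$, according to the space. We may assume $q<\infty$. If $\sharp=**$, we may also assume $p=1$, by (c) and non-triviality.

Put $e_t=\chi_{(0,t)}/\|\chi_{(0,t)}\|_X$. Then
$$P_t(A)=\int_A\big(w(s)\,e_t^\sharp(s)\big)^q\,\frac{ds}s$$
is a probability measure on $(0,\infty)$. For a compact interval $J\subset(0,\infty)$, we can make $P_t(J)$ arbitrarily small:

- if $\sharp=*$, take $t$ small, since $e_t^*$ vanishes beyond $t$;
- if $\sharp=**$, take $t$ large, since $e_t^{**}\le1/\varphi(t)\to0$ by (1) and (2).

So we can choose inductively numbers $t_k$ and compact intervals $\emptyset=J_0\subset J_1\subset\cdots$ with $P_{t_k}(J_k\setminus J_{k-1})\ge\frac12$. The function $f=e_{t_1}+\dots+e_{t_n}$ satisfies $f^\sharp\ge e_{t_k}^\sharp$ for each $k\le n$. Hence
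$$\frac n2\le\sum_{k=1}^nP_{t_k}(J_k\setminus J_{k-1})\le\|f\|_X^q\le(Kn)^q$$
for all $n$. Therefore $q\ge1$.

### Step 4. The spaces $L^{p,q,b}$ with $p\le1$

Suppose that $p\le1$ and that $X=L^{p,q,b}$ satisfies (3). Let $h\ge0$ be non-increasing on $(0,T]$.

Divide $(0,T)$ into $n$ equal intervals. Let $f_1,\dots,f_n$ be the step functions taking the values $h(T/n),h(2T/n),\dots,h(T)$ on these intervals, in the $n$ cyclic orders. Then $f_j^*\le h\chi_{(0,T)}$, and
$$\frac1n\sum_{j=1}^nf_j=\Big(\frac1n\sum_{k=1}^nh(kT/n)\Big)\chi_{(0,T)}\ge\Big(\frac1T\int_{T/n}^Th\Big)\chi_{(0,T)}.$$
Apply (3), let $n\to\infty$, and use (2). This gives
$$\frac{w(T)}T\int_0^Th\le K'\rho(h\chi_{(0,T)}),\tag{4}$$
with $K'$ independent of $h$ and $T$. We use (4) twice.

**First test.** Take $h=\chi_{(0,s)}$ with $s\le T$. By (2), we get $w(T)/T\lesssim w(s)/s$. If $p<1$, the right side tends to $0$ as $s\to0$ by (1), which is impossible. So $p=1$, and the inequality reads $b(T)\lesssim b(s)$ for $s\le T$. Thus $b$ is equivalent to the non-increasing function $s\mapsto\sup_{T\ge s}b(T)$.

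**Second test.** Let $0<\varepsilon<\frac12$. The number $S=\sup_{0<t\le1}t^\varepsilon b(t)$ is finite by slow variation. Choose $T\in(0,1]$ with $T^\varepsilon b(T)\ge S/2$, and take $h(t)=t^{2\varepsilon-1}$. Then $w(t)h(t)\le St^\varepsilon$ on $(0,T)$, so (4) gives
$$\frac{ST^\varepsilon}{4\varepsilon}\le b(T)\frac{T^{2\varepsilon}}{2\varepsilon}\le K'S\,[t^\varepsilon\chi_{(0,T)}]_q=K'ST^\varepsilon(q\varepsilon)^{-1/q},$$
where the last factor is $1$ if $q=\infty$. Cancelling $ST^\varepsilon$ shows that $\varepsilon^{1/q-1}$ stays bounded as $\varepsilon\to0$. Hence $q\le1$.

### Conclusion

A space with an equivalent Banach function norm is non-trivial and satisfies (3). Non-triviality gives the alternatives in (b) and the condition for $p=\infty$ in (a). Step 3 gives $q\ge1$ in both parts. If $p\le1$ in (a), Step 4 then gives $p=q=1$ and the condition on $b$. This proves necessity and completes the proof of Theorem 1. ∎

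## 3. Complement: the associate spaces

Nothing in this section is needed for Theorem 1. We give a short derivation of the other principal result of [P], the description of
$$\|g\|_{X'}=\sup\Big\{\int_R|fg|\,d\mu:\ \|f\|_X\le1\Big\}.$$
The proof in [P] uses, among other results, the duality theorems of Sawyer [Sa] and Gogatishvili–Pick [GP]. By Theorem 1(c) and the non-triviality conditions, it suffices to treat $L^{p,q,b}$ and $L^{(1,q,b)}$.

Put $q'=q/(q-1)$ for $1<q<\infty$, and $\psi(t)=[b\chi_{(t,\infty)}]_q$. The values $\varphi(\infty)$ and $\psi(0)$ are limits. A term with infinite denominator is omitted.

**Theorem 2.** **(a)** If $X=L^{p,q,b}\ne\{0\}$ and $G(t)=\int_0^tg^*$, then
$$\|g\|_{X'}\approx\begin{cases}\sup G/\varphi,&q\le1,\\[2pt] [Gw^{q-1}\varphi^{-q}]_{q'}+\|g\|_1/\varphi(\infty),&1<q<\infty,\\[2pt] \int_0^\infty (g^*/\varphi)\,dt,&q=\infty.\end{cases}$$

**(b)** If $X=L^{(1,q,b)}\ne\{0\}$, then
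$$\|g\|_{X'}\approx\begin{cases}\sup g^*/\psi,&q\le1,\\[2pt] [g^*b^{q-1}\psi^{-q}]_{q'}+\|g\|_\infty/\psi(0),&1<q<\infty,\\[2pt] \int_{(0,\infty)} g^*\,d(1/\psi)+\|g\|_\infty/\psi(0),&q=\infty.\end{cases}$$

In the last line we take $b$ continuous. This loses nothing, because $b(t)\approx\int_t^{2t}b(s)\,ds/s$.

Both parts follow from one lemma. Its middle case is a form of Sawyer's duality principle [Sa], of which several proofs are known (see, for example, [St]). We include a full proof.

**Lemma 3.** Let $w$ be any positive measurable function for which $\varphi(t)=[w\chi_{(0,t)}]_q$ is finite for all $t\in(0,\infty)$. Let $\nu$ be a finite Borel measure on $(0,\infty)$, and put $G(t)=\nu((0,t])$. Let $D$ be the supremum of $\int h\,d\nu$ over non-increasing $h\ge0$ with $\rho(h)=[wh]_q\le1$. Then, with constants depending only on $q$,
$$D\approx\begin{cases}\sup G/\varphi,&q\le1,\\[2pt] [Gw^{q-1}\varphi^{-q}]_{q'}+G(\infty)/\varphi(\infty),&1<q<\infty,\\[2pt] \int d\nu/\varphi,&q=\infty.\end{cases}$$

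*Proof.* **Case $q\le1$.** Put $A=\sup G/\varphi$. Testing with $\chi_{(0,t]}/\varphi(t)$ gives $D\ge A$. Conversely, the level sets of $h$ are initial intervals, so
$$\int h\,d\nu=\int_0^\infty\nu\{h>y\}\,dy\le A\int_0^\infty\rho(\chi_{\{h>y\}})\,dy\le A\rho(h).$$
The last step is Minkowski's integral inequality with exponent $1/q$.

**Case $q=\infty$.** Every admissible $h$ satisfies $h(t)\varphi(t)\le\rho(h)\le1$. The function $1/\varphi$ is itself admissible, since $w\le\varphi$ almost everywhere.

**Case $1<q<\infty$.** The substitution $u=\varphi(t)^q$ carries $w^q\,dt/t$ to Lebesgue measure on $(0,L)$, where $L=\varphi(\infty)^q$. It carries $\nu$ to a measure $\tilde\nu$ on $(0,L)$. So $D$ is the supremum of $\int k\,d\tilde\nu$ over non-increasing $k\ge0$ on $(0,\infty)$ with $\|k\|_q\le1$. Here the norm is taken with respect to Lebesgue measure.

For $\ell\ge0$ put
$$Q\ell(s)=\int_s^\infty\ell(u)\frac{du}u=\int_1^\infty\ell(\lambda s)\frac{d\lambda}\lambda,\qquad \gamma(u)=\frac{\tilde\nu((0,u])}u .$$
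The function $Q\ell$ is non-increasing. Minkowski's inequality gives $\|Q\ell\|_q\le q\|\ell\|_q$, and Fubini's theorem gives $\int Q\ell\,d\tilde\nu=\int\ell\gamma\,du$. Hence $\|\gamma\|_{q'}\le qD$.

Conversely, a non-increasing $k$ satisfies $k\le Q\ell$ for $\ell(u)=k(u/e)$, as one sees by integrating over $(s,es)$. Hölder's inequality therefore gives $D\le e^{1/q}\|\gamma\|_{q'}$. Finally, splitting the integral at $L$,
$$\|\gamma\|_{q'}^{q'}=[Gw^{q-1}\varphi^{-q}]_{q'}^{q'}+(q-1)\big(G(\infty)/\varphi(\infty)\big)^{q'}.\qquad∎$$

*Proof of Theorem 2.* All the expressions respect increasing limits of $|g|$. So we may assume that $g$ is simple, with support of finite measure. The Hardy–Littlewood inequality and its converse on non-atomic spaces [BS, Chapter 2, Theorems 2.2 and 2.7] give
$$\|g\|_{X'}=\sup\Big\{\int_0^\infty hg^*\,dt:\ h\ge0\text{ non-increasing},\ \|h\|_X\le1\Big\}.$$
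Part (a) is now Lemma 3 with $d\nu=g^*dt$.

For (b), write $g^*(t)=\nu((t,\infty))$, where $\nu$ is a finite sum of point masses in $(0,\infty)$. With $H(t)=\int_0^th$, we have $\int hg^*\,dt=\int H\,d\nu$ and $\|h\|_X=[bH]_q$. Thus we are maximising $\int H\,d\nu$ over non-decreasing concave $H$ with $H(0+)=0$ and $[bH]_q\le1$.

We claim that allowing all non-decreasing $H\ge0$ with $[bH]_q\le1$ changes this supremum by at most a constant factor. Given such an $H$, we may make it vanish near $0$ without changing $\int H\,d\nu$. Put
$$\tilde H(t)=\int_0^1H(t/\lambda)\,d\lambda=\int_0^\infty\min\big(1,t/a(y)\big)\,dy,$$
where $a(y)=\inf\{t:H(t)>y\}\in(0,\infty]$.

The first formula shows that $\tilde H\ge H$. It also shows that $\tilde H(1/t)=k^{**}(t)$ for $k(t)=H(1/t)$. Theorem 1(c), with $p=\infty$ and the slowly varying function $b(1/t)$, therefore gives $[b\tilde H]_q\lesssim[bH]_q$. In particular, $\tilde H$ is finite. The second formula then shows that $\tilde H$ is concave and that $\tilde H(0+)=0$. This proves the claim.

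Now apply Lemma 3 after the reflection $t\mapsto1/t$. The quantities $w$, $\varphi$, $G(t)$ and $G(\infty)$ become $b$, $\psi$, $g^*(t-)$ and $\|g\|_\infty$. Since $\psi$ is continuous, we may replace $g^*(t-)$ by $g^*(t)$. For $q=\infty$, Fubini's theorem turns $\int d\nu/\psi$ into the stated expression. ∎

### Comparison with [P, §3.7]

For $p<\infty$ we have $\varphi\approx w$ and $\varphi(\infty)=\infty$. In particular, Theorem 2(a) gives $(L^{p,q,b})'=\{0\}$ for $p<1$.

When finite, the functions $[b\chi_{(0,t)}]_q$ and $[b\chi_{(t,\infty)}]_q$ are slowly varying, because a change of variable transfers to them the bounds on $b(\lambda s)/b(s)$. So, using Theorem 1(c), the remaining associate spaces are as follows.

| $X$ | $q\le1$ | $1<q<\infty$ | $q=\infty$ |
|---|---|---|---|
| $L^{p,q,b}$, $1\le p<\infty$ | $L^{(p',\infty,1/b)}$ | $L^{(p',q',1/b)}$ | $L^{p',1,1/b}$ |
| $L^{\infty,q,b}$ | $L^{(1,\infty,1/\varphi)}$ | $L^{(1,q',b^{q-1}\varphi^{-q})}$ † | $L^{1,1,1/\varphi}$ |
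| $L^{(1,q,b)}$ | $L^{(\infty,\infty,1/\psi)}$ | $L^{(\infty,q',b^{q-1}\psi^{-q})}$ ‡ | last line of Theorem 2(b) |

Here $1/p+1/p'=1$. If $[b]_q<\infty$, the entry † must be intersected with $L^1$, and the entry ‡ with $L^\infty$.

This recovers Proposition 3.27 and Theorems 3.28–3.32 of [P], except that these two intersections do not appear in Theorems 3.29 and 3.32(ii) there. They cannot be dropped. Take $q=2$ and $b(t)=(1+|\log t|)^{-1}$, so that $[b]_2<\infty$.

- The constant $1$ belongs to $L^{\infty,2,b}$, so the associate space lies in $L^1$. But † contains the non-integrable function with $G(t)=\log\log(e+t)$.
- The space $L^1$ embeds in $L^{(1,2,b)}$, so the associate space lies in $L^\infty$. But ‡ contains the unbounded function $\log\log(e/t)\,\chi_{(0,1)}$.
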